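\documentclass{amsart}
\usepackage{amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\leT}{\leq_{\mathrm T}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The Coarse Computability Bound and $1$-Generic Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(A,B)$ be the upper density of $A\triangle B$, and let $1-\gamma(A)$ be the $D$-distance from $A$ to the computable sets. Hirschfeldt, Jockusch, McNicholl, and Schupp proved that below a $\Delta^0_2$ $1$-generic set, $\gamma(A)=1$ implies that $A$ is coarsely computable. We prove a sharp uniform version with an exact converse: $X$ is computable from a $\Delta^0_2$ $1$-generic set if and only if for every uniformly $X$-computable sequence $(A_i)$ there is a uniformly computable sequence $(C_i)$ with $D(A_i,C_i)\leq\frac52(1-\gamma(A_i))$. The constant $\frac52$ is optimal. The original conclusion holds for a strictly larger class of oracles. Each of them is low and computable from some $1$-generic set, and their index set is $\Pi^0_5$-complete. Finally, for each degree below $\mathbf 0'$ we determine the reals $r<1$ that occur as $\gamma(A)$ for a set $A$ of that degree not coarsely computable at density $r$.
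\end{abstract}

\maketitle

\section{Introduction}

Asymptotic density provides a measure of how far a set is from being computable. For $A\subseteq\omega$ and $n\geq1$, put $\rho_n(A)=|A\uhr n|/n$, where $A\uhr n=A\cap[0,n)$. The formula
\[D(A,B)=\limsup_n\rho_n(A\triangle B)\]
defines a pseudometric on sets. Following Jockusch and Schupp \cite{JS}, we call $A$ \emph{coarsely computable} if $D(A,C)=0$ for some computable $C$. Hirschfeldt, Jockusch, McNicholl, and Schupp refined this notion as follows.

\begin{definition}[\cite{HJMS}]
A set $A$ is \emph{coarsely computable at density $r$} if $D(A,C)\leq1-r$ for some computable $C$. The supremum of these $r$ is the \emph{coarse computability bound} $\gamma(A)$. If the supremum is attained, $A$ is \emph{extremal}.
\end{definition}

We are mainly concerned with the oracles below which the bound $1$ is always attained.

\begin{definition}
A set $X$, or its degree, is \emph{tame} if every $A\leT X$ with $\gamma(A)=1$ is coarsely computable.
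\end{definition}

It is shown in \cite[Section 3]{HJMS} that tame sets are $\Delta^0_2$ and that no nonzero c.e.\ degree is tame. Noncomputable tame sets nevertheless exist. Recall that $G$ is \emph{$1$-generic} if for each c.e.\ set $W$ of binary strings, either $G$ \emph{meets} $W$ (has an initial segment in $W$) or $G$ \emph{avoids} $W$ (has an initial segment with no extension in $W$).

\begin{theorem}[{\cite[Section 5]{HJMS}}]\label{old}
Every set computable from a $\Delta^0_2$ $1$-generic set is tame.
\end{theorem}

The proof in \cite{HJMS} rests on a compactness theorem of J.~Miller. A different compactness theorem, for cone-avoiding descriptions, appears in \cite{HJKS}; see also the survey \cite{JS2}. We know of no earlier strengthening of Theorem \ref{old}. The class of oracles in its hypothesis is a familiar one. Haught \cite{H} showed that its noncomputable members have $1$-generic degree, and Slaman and Solovay \cite{SS} showed that it consists exactly of the oracles that are of no help in explanatory learning. One might therefore expect Theorem \ref{old} to have a converse.

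In Section 2 we strengthen Theorem \ref{old}. From any reduction of $A$ to a $\Delta^0_2$ $1$-generic set, we effectively obtain a computable $C$ with $D(A,C)\leq\frac52(1-\gamma(A))$, and $\frac52$ cannot be lowered. In Section 3 we prove that this stronger conclusion characterizes the sets computable from $\Delta^0_2$ $1$-generic sets. We also show that each tame set is low and computable from some $1$-generic set. In Section 4 we prove that tameness is $\Pi^0_5$-complete. So the literal converse of Theorem \ref{old} is false, and no characterization of tameness is arithmetically simpler than $\Pi^0_5$. Section 5 shows that Theorem \ref{old} has no analog at any density in $(0,1)$ that a $\Delta^0_2$ set can have as its bound.

General notation is as in \cite{S}. We list the $\{0,1\}$-valued partial computable functions as $\phi_0,\phi_1,\dots$. For a Turing functional $\Phi$ and a binary string $\sigma$, the output $\Phi^\sigma$ is a binary string, computable from $\sigma$ and monotone in $\sigma$. We use the blocks
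\[I_k=[2^k-1,2^{k+1}-1)\quad\text{and}\quad J_k=[k!,(k+1)!),\]
and write $d_k(A)=|A\cap I_k|/2^k$. The following estimate will be used without comment.

\begin{lemma}[{\cite[Section 5]{HJMS}}]
For all $A$ and $B$,
\[\tfrac12\limsup_k d_k(A\triangle B)\leq D(A,B)\leq2\limsup_k d_k(A\triangle B).\]
\end{lemma}

\section{Uniform approximation below a $1$-generic set}

Theorem \ref{old} is the case $\gamma(A_i)=1$ of the next result. We use genericity as in \cite{HJMS}, to force a $\Pi^0_1$ property of the output. The same device shows that $\emptyset'$ can find an index for $\Phi^G$ whenever $\Phi^G$ is computable \cite{LMNS}. We do not need Miller's theorem.

\begin{theorem}\label{upper}
Let $G$ be a $\Delta^0_2$ $1$-generic set and let $(A_i)$ be uniformly $G$-computable. There is a uniformly computable sequence $(C_i)$ such that, for all $i$,
\[D(A_i,C_i)\leq\tfrac52(1-\gamma(A_i)).\]
\end{theorem}

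\begin{proof}
Let $A=\Phi^G$. We define $C$ effectively from an index for $\Phi$ and a fixed computable approximation $(G_s)$ to $G$. Put $N_2=1$ and $N_{k+1}=k^kN_k$. For $k\geq1$, find the least $s\geq k$ such that $\Phi^{G_s\uhr s}$ has length at least $N_{k+2}$, and let $\tau_k$ consist of its first $N_{k+2}$ bits. The set $C$ will copy the strings $\tau_k$ in turn, and the issue is where to pass from one to the next.

For $k\geq2$ let $E_k=\{x<N_{k+1}:\tau_{k-1}(x)\neq\tau_k(x)\}$. Start with $m=N_k$. While some $n\in[m,km]$ has $\rho_n(E_k)>\rho_m(E_k)+1/k$, replace $m$ by the least such $n$. There are fewer than $k$ replacements, so we reach $m_k\in[N_k,N_{k+1}/k]$ with
\begin{equation}\label{switch}
\rho_n(E_k)\leq\rho_{m_k}(E_k)+1/k\qquad(m_k\leq n\leq km_k).
\end{equation}
Let $C$ be empty below $m_2$ and agree with $\tau_k$ on $[m_k,m_{k+1})$.

Fix a rational $\delta>1-\gamma(A)$ and a computable $B$ with $D(A,B)<\delta$. After a finite change to $B$, we have $\rho_n(A\triangle B)\leq\delta$ for all $n$. The set of strings $\nu$ with $\rho_n(\Phi^\nu\triangle B)>\delta$ for some $n\leq|\Phi^\nu|$ is c.e.\ and not met by $G$, so $G$ avoids it. Hence, for all large $k$, we have $\rho_n(\tau_k\triangle B)\leq\delta$ whenever $n\leq|\tau_k|$.

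Take $k$ large, $m=m_k$, and $n\in[m_k,m_{k+1}]$. Write $\|Y\|_n=|Y\uhr n|$, $P=\tau_{k-1}\triangle B$, and $Q=\tau_k\triangle B$. Then
\[\|C\triangle B\|_n\leq m_{k-1}+L,\qquad\text{where } L=\|P\|_m+\|Q\|_n-\|Q\|_m.\]
If $n>km$, then $L\leq\delta n+n/k$. Otherwise $P\triangle Q$ agrees with $E_k$ below $n$. Put $\eta=\rho_m(E_k)$. From $\|Q\|_m\geq\eta m-\|P\|_m$ we get
\[L\leq\delta n+2\delta m-\eta m.\]
From $Q\uhr n\subseteq P\cup E_k$ and \eqref{switch} we get
\[L\leq\|P\|_n+\|E_k\|_n-\|E_k\|_m\leq\delta n+\eta(n-m)+n/k.\]
Averaging these bounds with weights $(n-m)/n$ and $m/n$ eliminates $\eta$ and gives
\[L\leq\delta n+2\delta\,\frac{m(n-m)}{n}+\frac nk\leq\frac32\delta n+\frac nk.\]
Since $m_{k-1}\leq n/(k-1)$, it follows that $D(C,B)\leq\frac32\delta$. Thus $D(A,C)\leq\frac52\delta$, and $\delta$ can be taken arbitrarily close to $1-\gamma(A)$.
\end{proof}

\begin{theorem}\label{sharp}
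There are a $\Delta^0_2$ $1$-generic set $G$ and a uniformly $G$-computable sequence $(A_i)$ such that, for each $\kappa<\frac52$ and each uniformly computable sequence $(C_i)$, some $i$ has $D(A_i,C_i)>\kappa(1-\gamma(A_i))$.
\end{theorem}

\begin{proof}
Let $i$ code a pair $(e,M)$ with $M\geq1$, and write $C(x)=\phi_e(\langle i,x\rangle)$. It suffices to arrange that, whenever $C$ is total,
\begin{equation}\label{goal}
1-\gamma(A_i)\leq\frac1M\quad\text{and}\quad D(A_i,C)\geq\frac5{2(M+3)}.
\end{equation}

For each $i$ we conduct a series of \emph{trials}. The first begins at stage $i+1$, and each later one begins at the stage where its predecessor ends. Consider a trial that begins at stage $a$ and ends at stage $a'\leq\infty$. Let $E=\{a+M-1,a+2M-1,\dots\}$, let $E_p$ consist of its first $p$ elements, and put $g(p)=|E_p\cap C|$. Call $p$ \emph{visible} at stage $s$ if $s\geq a+(M+2)p$ and $C$ has converged below $a+(M+2)p$ by stage $s$.

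The trial waits for a stage $b$ at which $a$ is visible. If $g(a)\geq a/2$, it is \emph{completed} with $p=a$. Otherwise it \emph{switches} at stage $b$ and waits until $b$ is visible. It is then completed with $p$ the least number in $[a,b]$ satisfying $g(p)\geq p/2$, or with $p=b$ if there is none. So after a switch we have $g(p)\leq p/2$, with equality unless $p=b$. A trial can also end by being \emph{aborted}. If a trial never switches, we put $b=a'$.

We build $G$ by finite injury, starting from $G_0=\emptyset$. Order the requirements $P_e$ and $Q_{i,j}$ in type $\omega$. A trial for $i$ belongs to $Q_{i,j}$ if exactly $j$ earlier trials for $i$ were completed. At stage $s$, requirement $Q_{i,j}$ needs attention if its trial is ready to switch. For $e\leq s$, let $r$ be the last stage at which a requirement stronger than $P_e$ acted, or $0$ if there is none. Then $P_e$ needs attention if it has not acted since stage $r$ and some $\sigma\in W_{e,s}$ of length at most $s$ extends $G_s\uhr(r+1)$.

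The strongest requirement needing attention acts. If it is $P_e$, put $G_{s+1}=\sigma^{-1}(1)$. If it is $Q_{i,j}$, its trial switches and we put $G_{s+1}=G_s\cap[0,a]$. In either case, abort all trials in progress that belong to weaker requirements. Finally, complete any remaining trials that are ready.

After a requirement acts at stage $s$, no weaker one changes $G$ below $s+1$. As usual, each requirement acts finitely often, and $G=\lim_sG_s$ exists and is $1$-generic. Moreover:
\begin{enumerate}
\item[(a)] If a trial switches and never ends, then $G\cap(a,b]=\emptyset$.
\item[(b)] If $C$ is total, then every trial for $i$ ends and infinitely many are completed.
\end{enumerate}

We now define $A_i$ and an auxiliary set $B$, both empty below $i+1$. For a completed trial put $n=a+Mp$ and
\[B\cap[a,a')=\bigl(E_p\cup[n,n+\lfloor p/2\rfloor)\bigr)\setminus C.\]
For other trials put $B\cap[a,a')=\emptyset$. Let $y$ be the least element of $G$ above $a$. Define $A_i\cap[a,a')$ by the first applicable clause:
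\begin{enumerate}
\item it is $\bigl(E_p\cup[n,n+p+\lfloor p/2\rfloor)\bigr)\setminus C$ if the trial is completed and $a'\leq y$;
\item it is $E\cap[a,a')$ if the trial switches and $b\leq y$;
\item it is $B\cap[b,a')$ otherwise.
\end{enumerate}
The oracle $G$ can determine which clause applies. The only possible obstacle to computing $A_i(x)$ arises in clause (3) when $b\leq x<a'$. There $y\in G\cap(a,b)$, so the trial ends by (a), and we can wait for it. Hence $(A_i)$ is uniformly $G$-computable.

Suppose $C$ is total, so that $B$ is computable. We claim that for each trial and each $x\in[a,a']$,
\[|(A_i\triangle B)\cap[a,x)|\leq|E\cap[a,x)|.\]
If the trial is aborted, or if $x\leq n$, all the differences lie in $E$. So suppose it is completed and $x>n$, in which case the right side is $p+|E\cap[n,x)|$. In clause (1) there are at most $p$ differences. In clause (2) there are at most $g(p)+p/2+|E\cap[n,x)|$, and $g(p)\leq p/2$. In clause (3) the differences lie in $B\cap[a,b)$. If $g(p)\geq p/2$, there are at most $(p-g(p))+p/2\leq p$ of them. Otherwise $b=p<n$, and they lie in $E$. This proves the claim, and summing over trials gives $D(A_i,B)\leq1/M$.

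By (b) and genericity, infinitely many completed trials have $G\cap(a,a']=\emptyset$. For these, clause (1) applies. So $A_i$ and $C$ differ at no fewer than $2p+\lfloor p/2\rfloor$ places below $n+2p$, and $n+2p\leq(M+3)p$ because $a\leq p$. This proves \eqref{goal}.
\end{proof}

\section{Recovering genericity from approximations}

Call a c.e.\ set of strings an \emph{envelope} of $X$ if it contains every initial segment of $X$. The first assertion of the next lemma is, up to formulation, due to Chong and Downey \cite{CD1,CD2}. The second is closely related to the $\Sigma_1$-correct approximations of Shore used in \cite{H}. We include a proof of both.

\begin{lemma}\label{envelope}
Suppose that each c.e.\ set of strings not met by $X$ is disjoint from some envelope of $X$. Then $X$ is computable from a $1$-generic set $G$. If $X$ is $\Delta^0_2$ and the envelopes can all be taken from a single uniformly c.e.\ sequence of envelopes, then $G$ can be chosen to be $\Delta^0_2$.
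\end{lemma}

\begin{proof}
Read a binary string as a series of words $0^n1$, ignoring trailing zeros. Let each word code one of the instructions below. Give each instruction infinitely many codes, so that any string can be continued by any instruction. The instructions operate on a string $\theta$, a list of indices, and a set of \emph{used} numbers, all initially empty.
\begin{itemize}
\item $\mathrm{append}(a)$: add $a$ to the end of the list.
\item $\mathrm{write}(\sigma,s)$: if $\sigma\succcurlyeq\theta$ and $\sigma\in W_{a,s}$ for all $a$ in the list, replace $\theta$ by $\sigma$.
\item $\mathrm{cut}(e,s)$: if $e$ is unused and a proper initial segment of the input read so far is in $W_{e,s}$, keep only the first $e$ entries of the list and declare $e$ used.
\end{itemize}
The string $\theta(\nu)$ obtained on input $\nu$ is computable from $\nu$ and monotone in $\nu$.

We build $\tau_0\prec\tau_1\prec\cdots$, with $\tau_0$ empty and each later $\tau_e$ ending in a complete instruction. We require that $\theta(\tau_e)\prec X$, that $|\theta(\tau_e)|\geq e$, and that the list at $\tau_e$ consist of exactly $e$ indices of envelopes. We also require that, for each $e'<e$, either $e'$ is used or no extension of $\tau_e$ meets $W_{e'}$. It follows that these $e$ entries are never removed after $\tau_e$. Given $\tau_e$, let
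\[K=\{\theta(\nu):\nu\succcurlyeq\tau_e\text{ and }\nu\text{ meets }W_e\}.\]

Suppose $X$ meets $K$. Choose $\nu\succcurlyeq\tau_e$ that meets $W_e$ and has $\theta(\nu)\prec X$, and is minimal with these properties. If $e$ is already used at $\nu$, then minimality gives $\nu=\tau_e$. So whether or not this happens, after continuing $\nu$ by $\mathrm{cut}(e,s)$ with $s$ large, the number $e$ is used and the list is that of $\tau_e$. Now append an index for the set of all strings.

Suppose instead that $X$ does not meet $K$. Continue $\tau_e$ by appending an index for an envelope $T$ disjoint from $K$. No extension of the result meets $W_e$. Indeed, along a minimal such extension $\nu$, no instruction $\mathrm{cut}(e,s)$ takes effect. Thus $T$ stays on the list, and $\theta(\nu)\in T\cap K$, which is impossible.

In either case, obtain $\tau_{e+1}$ by writing a long initial segment of $X$. Then $G=\bigcup_e\tau_e$ is $1$-generic and computes $X$. Under the additional hypotheses, $\emptyset'$ can carry out the construction. It searches simultaneously for a suitable $\nu$ and for a member of the given sequence that is disjoint from $K$.
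\end{proof}

When $X$ is $\Delta^0_2$, we fix a computable approximation $(X_s)$ and define the $X$-computable function
\[c(k)=\min\{s\geq k:X_s\uhr k=X\uhr k\}.\]
A \emph{timer} is a partial computable function $t$ with $t(k)\geq k$ on its domain. Let $K$ be a c.e.\ set of strings not met by $X$. Define $t^K(k)$ to be the least $s>t(k)$ such that every string $X_u\uhr k$ with $k\leq u\leq t(k)$ meets $K_s$. Then $t^K$ is a timer, and
\begin{equation}\label{late}
t^K(k)\text{ is defined}\ \Longrightarrow\ c(k)>t(k).
\end{equation}

\begin{lemma}\label{timer}
Let $X$ be $\Delta^0_2$ and not computable from any $\Delta^0_2$ $1$-generic set. For each timer $t$ with infinite domain there is a c.e.\ set $K$, not met by $X$, such that $t^K$ has infinite domain. If $X$ is not computable from any $1$-generic set, then one $K$ works for all such $t$.
\end{lemma}

\begin{proof}
Let $T_m$ consist of the strings $\tau$ such that, for some $k\geq m$ in the domain of $t$, we have $\tau\preccurlyeq X_u\uhr k$ for all $u\in[k,t(k)]$. The $T_m$ are uniformly c.e.\ envelopes of $X$. If $K$ intersects all of them, then $t^K$ has infinite domain. Both assertions now follow from Lemma \ref{envelope}.
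\end{proof}

We can now give the characterization. Clause (iii) shows that a much weaker form of the conclusion of Theorem \ref{upper} already implies its hypothesis.

\begin{theorem}\label{char}
The following are equivalent for a set $X$.
\begin{enumerate}
\item[(i)] $X$ is computable from a $\Delta^0_2$ $1$-generic set.
\item[(ii)] For each uniformly $X$-computable sequence $(A_i)$ there is a uniformly computable sequence $(C_i)$ with $D(A_i,C_i)\leq\frac52(1-\gamma(A_i))$ for all $i$.
\item[(iii)] For each uniformly $X$-computable sequence $(A_i)$ there are $r<1$ and a uniformly computable sequence $(C_i)$ with $D(A_i,C_i)<\frac12$ whenever $\gamma(A_i)>r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{upper} shows that (i) implies (ii), and (ii) implies (iii) with $r=\frac45$. Assume (iii). Apply it with $A_i=\omega$ for $i\in X$ and $A_i=\emptyset$ for $i\notin X$. Then, for all large $n$, we have $i\in X$ if and only if $\rho_n(C_i)>\frac12$. So $X$ is $\Delta^0_2$.

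Suppose that (i) fails. For $i$ coding a tuple $(e,a_1,\dots,a_M)$ with $M\geq1$, put
\[\ell_i(k)=|\{j\in[1,M]:k\in W_{a_j,c(k)}\}|.\]
For $k\geq1$, place $x\in J_k$ in $A_i$ if $(x\bmod M)<\ell_i(k)$ and $\phi_e(\langle i,x\rangle)$ converges to $0$ within $c(k)$ steps. This sequence is uniformly $X$-computable. Let $r$ and $(C_i)$ be given by (iii). Choose $e$ with $C_i(x)=\phi_e(\langle i,x\rangle)$ for all $i$ and $x$, and choose $M$ with $1-1/M>r$.

Let $t_0(k)$ be the least $s\geq k$ by which $\phi_e(\langle i,x\rangle)$ has converged for all $i\leq k$ and $x\in J_k$. Suppose $t_{j-1}$ is a timer with infinite domain. Lemma \ref{timer} and \eqref{late} give an infinite computable subset $V_j=W_{a_j}$ of that domain on which $c>t_{j-1}$. For $k\in V_j$, let $t_j(k)$ be the least $s\geq k$ with $k\in W_{a_j,s}$. In this way we obtain $V_1\supseteq\dots\supseteq V_{M+1}$.

Let $i$ code $(e,a_1,\dots,a_M)$, and let $h(k)=|\{j\in[1,M]:k\in V_j\}|$, a computable function. If $k\in V_{j+1}$, then $k\in W_{a_j,c(k)}$. Hence $h(k)-1\leq\ell_i(k)\leq h(k)$ for all $k$, and $\ell_i(k)=M$ on $V_{M+1}$. Define a computable set $B$ by
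\[B\cap J_k=\{x\in J_k\setminus C_i:(x\bmod M)<h(k)\}.\]
Let $k\geq i$. If $k\notin V_1$, then $A_i$ and $B$ are both empty on $J_k$. If $k\in V_1$, then $c(k)>t_0(k)$, so on $J_k$ they differ only within one residue class modulo $M$. Therefore $\gamma(A_i)\geq1-1/M>r$. But $J_k\subseteq A_i\triangle C_i$ for every $k\geq i$ in $V_{M+1}$, so $D(A_i,C_i)=1$. This contradicts (iii).
\end{proof}

Tameness alone recovers each half of the hypothesis of Theorem \ref{old} separately.

\begin{theorem}\label{necessary}
Every tame set is low and is computable from a $1$-generic set.
\end{theorem}

\begin{proof}
As in \cite{JS}, let $R_e$ be the set of odd multiples of $2^e$. It has density $2^{-e-1}$, and $\bigcup_{e\geq n}R_e$ has density $2^{-n}$. So $\gamma(A)=1$ whenever each $A\cap R_e$ is coarsely computable.

Let $X$ be tame. Consider the set of all $x$ such that $x\in R_e$ for some $e$ that enters $X'$ within $x$ steps. It is $X$-computable, and it is empty or cofinite in each $R_e$. Hence it is at distance $0$ from a computable set $C$. The relative density of $C$ in $R_e$ is $X'(e)$, so $X'$ is $\Delta^0_2$.

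Now suppose that $X$ is not computable from a $1$-generic set, and take $K$ from the last assertion of Lemma \ref{timer}. We define $A\cap R_e$ uniformly in $e$. Let $t_0(k)$ be the least $s\geq k$ by which $\phi_e$ has converged on $I_0\cup\dots\cup I_k$, and put $t_{j+1}=t_j^K$. Put $b_1=0$. Let $b_{M+1}$ be the least $b$ such that $t_{M+1}(k)<b$ for some $k\geq b_M$, or $\infty$ if there is none. The relations $t_j(k)\leq s$ and $b_M\leq s$ are decidable. For $k\in[b_M,b_{M+1})$ put
\begin{align*}
h(k)&=|\{j\in[1,M]:t_j(k)<b_{M+1}\}|,\\
\ell(k)&=|\{j\in[1,M]:t_j(k)<b_{M+1}\text{ and }t_j(k)\leq c(k)\}|.
\end{align*}
Among the first $\lfloor\ell(k)|R_e\cap I_k|/M\rfloor$ elements $x$ of $R_e\cap I_k$, place in $A$ those with $\phi_e(x)=0$. Then $A\leT X$.

If $\phi_e$ is not total, then $A\cap R_e$ is finite. If $\phi_e$ is total, then each $t_j$ has infinite domain, each $b_M$ is finite, and $h$ is computable. By \eqref{late}, $h(k)-1\leq\ell(k)\leq h(k)$. Since $M\to\infty$ with $k$, replacing $\ell$ by $h$ gives a computable set at distance $0$ from $A\cap R_e$. Thus $\gamma(A)=1$.

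On the other hand, if $\phi_e$ is total, each interval $[b_M,b_{M+1})$ contains a $k$ with $t_{M+1}(k)<b_{M+1}$. For this $k$ we have $\ell(k)=M$ by \eqref{late}, so $A$ disagrees with $\phi_e$ throughout $R_e\cap I_k$. Hence $A$ is not coarsely computable, a contradiction.
\end{proof}

\section{The complexity of tameness}

We next show that the $1$-generic set in Theorem \ref{necessary} cannot always be taken to be $\Delta^0_2$. This will follow from an exact computation of the complexity of tameness.

\begin{theorem}\label{complete}
The set $\{e:\Phi_e^{\emptyset'}\text{ is total and tame}\}$ is $\Pi^0_5$-complete.
\end{theorem}

\begin{proof}
Totality of $X=\Phi_e^{\emptyset'}$ is $\Pi^0_3$. Call $a$ a \emph{lowness index} if $\Phi_a^{\emptyset'}=X'$, which is also a $\Pi^0_3$ condition. Given a lowness index, $\Pi^0_1(X)$ conditions are uniformly $\Delta^0_2$. So the statement that $\Phi_i^X$ is total and $\gamma(\Phi_i^X)=1$ becomes $\Pi^0_4$, and the statement that $\Phi_i^X$ is coarsely computable becomes $\Sigma^0_4$. By Theorem \ref{necessary}, $X$ is tame if and only if it has a lowness index and, for every lowness index and every $i$, the first statement implies the second. This condition is $\Pi^0_5$.

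For hardness, fix a $\Pi^0_5$ set $Z$ and a number $z$. There is a $\Sigma^0_3$ predicate $F(n,m)$, given uniformly in $z$, such that $z\notin Z$ if and only if $\exists n\,\forall m\,F(n,m)$. Replace $F(n,m)$ by $(\forall m'\leq m)\,F(n,m')$. Then, if $z\in Z$, for each $n$ only finitely many $m$ satisfy $F(n,m)$. Choose uniformly c.e.\ sets $V_{n,m,j}$ such that $F(n,m)$ holds if and only if some $V_{n,m,j}$ is infinite. Uniformly in $z$, we construct a $\Delta^0_2$ set $X$ that is tame if and only if $z\in Z$.

The idea is as follows. To defeat $\phi_m$, we change a block of an $X$-computable set in many small steps, and discard the earlier approximations to $X$ only if each step has little effect on the functionals of higher priority. If some functional keeps reacting strongly, we preserve the evidence, and its output will have $\gamma<1$.

\medskip
\emph{Vertices and strategies.}
We arrange $\omega$ into a tree with root $0$, choosing at stage $s$ a parent $p(s+1)\leq s$ for the vertex $s+1$. Let $\sigma_u\in2^{u+1}$ be the characteristic string of $u$ and its ancestors. We will have $X=\lim_s\sigma_s$. Abbreviate $\Phi_e^{\sigma_u}$ to $\Phi_e^u$. Say that $v$ \emph{$(e,\delta)$-covers} $u$ if, whenever $\Phi_e^u$ is defined on $I_k$, so is $\Phi_e^v$, and $d_k(\Phi_e^u\triangle\Phi_e^v)\leq\delta$. The errors $\delta$ add along a chain of coverings.

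Strategies are finite sequences of outcomes. Those of length $2i$ work for $P_i$ and have the single outcome $w$. The odd lengths are assigned effectively to requirements $N_{n,m,j}$, each occurring infinitely often. The outcomes of an $N_{n,m,j}$-strategy $\alpha$ are, from left to right,
\[\infty,\ n-1,\ \dots,\ 0,\ w.\]
Such an $\alpha$ \emph{watches} $e$ if $e<n$ and there is no $\beta$ with $\beta\cat e\preccurlyeq\alpha$. It is \emph{idle} if $\beta\cat\infty\preccurlyeq\alpha$ for some $N_{n,m,j'}$-strategy $\beta$. It has counters $q_0,\dots,q_{n-1},q_\infty$, initially $1$. Such strategies make \emph{attempts} and may \emph{discard} vertices. Initializing a strategy cancels its current attempt.

For any strategy $\alpha$, a vertex $u\leq s$ is \emph{$\alpha$-live} at stage $s$ if it exceeds every stage at which $\alpha$ has been initialized and has not been discarded by a proper prefix of $\alpha$.

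\medskip
\emph{Stage $s$.}
We begin by visiting the empty strategy. If we reach a strategy of length $s$, we put $p(s+1)=s$ and end the stage. Any other visited strategy $\alpha$ does one of two things. It may \emph{take an outcome} $o$, in which case we initialize all extensions of $\alpha\cat o'$ for $o'$ to the right of $o$, and visit $\alpha\cat o$. Or it may \emph{act}, in which case it chooses $p(s+1)$, we initialize all extensions of $\alpha\cat w$, and the stage ends. Unless directed otherwise below, it takes outcome $w$.

A $P_i$-strategy $\alpha$ acts if it has not acted since it was last initialized and there is an $\alpha$-live $u\in W_{i,s}$. It chooses $p(s+1)=u$ for the least such $u$.

Let $\alpha$ be an $N_{n,m,j}$-strategy that is not idle. Suppose it has no attempt in progress, and the number of elements enumerated in $V_{n,m,j}$ exceeds the number of attempts it has ever begun. Then it begins an attempt with \emph{base} $b=s_0=s$ and \emph{length} $M=q_\infty$, and acts by choosing $p(s+1)=s$. During this attempt, to \emph{move} is to act by choosing $p(s+1)=b$.

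Suppose instead that an attempt is in progress and has made $h$ moves, at stages $s_1<\dots<s_h$. If $h=0$, then $\alpha$ moves provided that $\phi_m$ has converged on $I_b$. If $h\geq1$, let $U$ be the set of $\alpha$-live vertices in $(s_{h-1},s_h]$, and follow the first applicable clause.
\begin{enumerate}
\item If $|\Phi_e^u|>|\Phi_e^s|$ for some watched $e$ and some $u\in U$, take outcome $w$.
\item If $s$ does not $(e,1/(Mq_e))$-cover some $u\in U$ for some watched $e$, choose the least such $e$. The attempt \emph{fails}. Discard $(b,s_{h-1}]$, increment $q_{e'}$ for all $e'<e$, and take outcome $e$.
\item If $h<M$, move.
\item Otherwise the attempt \emph{succeeds}. Discard $(b,s_M]$, increment all counters, and take outcome $\infty$.
\end{enumerate}

\medskip
\emph{Verification.}
Each attempt involves finitely many actions. So by induction there is a true path $\alpha_0\prec\alpha_1\prec\cdots$, where $\alpha_{l+1}$ extends $\alpha_l$ by its \emph{true outcome}, the leftmost one it takes infinitely often. Each $\alpha_l$ is initialized only finitely often. Let $r_l$ be the last such stage, or $-1$ if there is none. Let $S_l$ be the set of vertices $u>r_l$ that are never discarded by a proper prefix of $\alpha_l$. Then $S_0\supseteq S_1\supseteq\cdots$.

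\begin{lemma}\label{stable}
Suppose $\alpha_l$ is visited at stage $s>r_l$.
\begin{enumerate}
\item[(i)] The $\alpha_l$-live vertices are then exactly those of $S_l\cap[0,s]$, and $s$ is among them. In particular, $S_l$ is infinite and computable.
\item[(ii)] If $\alpha_l$ acts at $s$, then at later stages a parent $\leq s$ can be chosen only by $\alpha_l$ or by an extension of some $\alpha_l\cat o$ with $o\neq w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be a proper prefix of $\alpha_l$. If $\beta\cat w\preccurlyeq\alpha_l$, then $\beta$ never again acts or ends an attempt, since either would initialize $\alpha_l$. Otherwise $\beta$ ended an attempt at $s$, and its later bases exceed $s$. So $\beta$ never again discards or chooses a vertex $\leq s$. Also, vertices discarded by stage $s$ are less than $s$. This proves (i).

For (ii), note also that strategies to the left of $\alpha_l$ are never visited again. Those to its right, and those extending $\alpha_l\cat w$, are initialized at $s$ and thereafter choose only vertices greater than $s$.
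\end{proof}

\begin{lemma}\label{generic}
The limit $X=\lim_s\sigma_s$ exists and is infinite. If a c.e.\ set of vertices intersects every $S_l$, then it contains a $u$ with $\sigma_u\prec X$. If $\alpha_l$ discards an interval after stage $r_l$, then $X$ is disjoint from that interval.
\end{lemma}

\begin{proof}
If $W_i$ intersects $S_{2i}$, then $\alpha_{2i}$ acts at some stage $s>r_{2i}$, choosing a parent $u\in W_i$. By Lemma \ref{stable}(ii), all vertices above $s+1$ descend from $s+1$, and hence from $u$. This happens for infinitely many $i$, and the first two assertions follow.

Suppose $\alpha_l$ discards $(b,s_g]$ with $g\geq1$. We have $p(s_g+1)=b$, and $\alpha_l$ later chooses only $b$ or vertices above $s_g$. Extensions of $\alpha_l\cat o$ with $o\neq w$ are not visited from stage $b$ until the attempt ends. So they have no bases in $(b,s_g]$, and when they are next visited these vertices are not live for them. By Lemma \ref{stable}(ii) at stage $s_g$, no vertex above $s_g$ has its parent in $(b,s_g]$. Hence none has an ancestor there.
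\end{proof}

\begin{lemma}\label{split}
If the true outcome of $\alpha_l$ is a number $e$, then there is a $\delta>0$ such that every $S_{l'}$ contains vertices $u,v$ with $d_k(\Phi_e^u\triangle\Phi_e^v)>\delta$ for some $k$, both strings being defined on $I_k$.
\end{lemma}

\begin{proof}
The counters $q_e$ and $q_\infty$ of $\alpha_l$ reach final values; put $\delta=1/(q_\infty q_e)$. We may assume $l'>l$. Visit $\alpha_{l'}$ at a stage $s$ so late that the attempt of $\alpha_l$ failing at $s$ uses these final values and has base $b>r_{l'}$. Let $u\in(s_{h-1},s_h]$ be a vertex causing the failure. Then $u$ and $v=s$ satisfy the required inequality, and $s\in S_{l'}$.

The vertex $u$ is $\alpha_l$-live and is not discarded by $\alpha_l$. Extensions of $\alpha_l\cat e$ made no moves during $[b,s)$, so they have not discarded it either. Thus $u$ is $\alpha_{l'}$-live at $s$, and $u\in S_{l'}$.
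\end{proof}

\begin{lemma}\label{transfer}
Suppose that $\alpha_l$ has true outcome $w$, or that it watches $e$ and has true outcome to the left of $e$. Then for each $\delta>0$, almost every $u\in S_l$ is $(e,\delta)$-covered by some $v\in S_{l+1}$ with $v\geq u$.
\end{lemma}

\begin{proof}
Every large $u\in S_l$ that $\alpha_l$ does not discard is in $S_{l+1}$ and covers itself. This settles the first case. In the second case $q_e\to\infty$. Suppose a large $u\in S_l$ is discarded as part of $(b,s_g]$, say $u\in(s_{f-1},s_f]$. If the attempt succeeded, write $s_{M+1}$ for the stage at which it did so.

Neither (1) nor (2) applied at the stages $s_{f+1},\dots,s_{g+1}$. So each term of $u,s_{f+1},\dots,s_{g+1}$ is $(e,1/(Mq_e))$-covered by the next. There are at most $M$ steps, so $s_{g+1}$ $(e,1/q_e)$-covers $u$. Finally, $s_{g+1}$ belongs to $S_l$ and is never discarded by $\alpha_l$, so it belongs to $S_{l+1}$.
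\end{proof}

\emph{Suppose that $z\in Z$.} Let $A=\Phi_e^X$ be total with $\gamma(A)=1$. We first claim:
\begin{itemize}
\item[$(*)$] For each $\delta>0$ there is an $l$ such that $d_k(\Phi_e^u\triangle A)\leq\delta$ whenever $u\in S_l$ and $\Phi_e^u$ is defined on $I_k$.
\end{itemize}
Take $\delta$ rational, and choose a computable $B$ with $d_k(A\triangle B)\leq\delta/2$ for all $k$. The set of $u$ with $d_k(\Phi_e^u\triangle B)>\delta/2$ for some $k$ is c.e., and it contains no $u$ with $\sigma_u\prec X$. By Lemma \ref{generic} it misses some $S_l$, which proves $(*)$.

By $(*)$ and Lemma \ref{split}, $e$ is not a true outcome. So every $N_{n,m,j}$-strategy on the true path with $n>e$ watches $e$. Each number is the true outcome of at most one $\alpha_l$. For each $(n,m)$, at most one $\alpha_l$ working for some $N_{n,m,j}$ has true outcome $\infty$, and there is none if $F(n,m)$ fails. Since $z\in Z$, only finitely many of these strategies have $n\leq e$. Thus the hypothesis of Lemma \ref{transfer} holds for all $l$ from some $l_0$ on.

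On $I_k$, let $C$ copy $\Phi_e^u$ for the least $u\in S_{l_0}$ such that $u\geq k$ and $\Phi_e^u$ is defined on $I_k$. Such a $u$ exists because $\sigma_u\to X$, and $C$ is computable. Given $\delta$, choose $l\geq l_0$ as in $(*)$. By finitely many applications of Lemma \ref{transfer}, almost every $u\in S_{l_0}$ is $(e,\delta)$-covered by a member of $S_l$. Hence $d_k(A\triangle C)\leq2\delta$ for almost all $k$. So $D(A,C)=0$, and $X$ is tame.

\medskip
\emph{Suppose that $z\notin Z$.} Fix $n$ such that $F(n,m)$ holds for all $m$. Among the $N_{n,m,j}$-strategies on the true path, for this $n$ and all $m$ and $j$, at most $n$ have a number as true outcome. Call these \emph{exceptional}. Consider the attempts made by all nonexceptional $N_{n,m,j}$-strategies, on or off the true path. Their bases are distinct and form a computable set.

The \emph{label} of an attempt is the base $c$ of the first attempt its strategy has made since it was last initialized. For an attempt with base $b$, length $M$, and label $c$, and for $x\leq M$, put
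\[H_b(x)=\{y:y\text{ is among the first }\lfloor x2^{b-c}/M\rfloor\text{ elements of }I_b\text{ and }\phi_m(y)=0\}.\]
Let $\ell(b)$ be the number of moves the attempt makes at stages less than $\min(X\cap(b,\infty))$, and let $A=\bigcup_bH_b(\ell(b))$. Then $A\leT X$, since $\phi_m$ converges on $I_b$ if any move is made.

A label used infinitely often belongs to a strategy that is visited infinitely often and initialized finitely often. This strategy lies on the true path, and its true outcome must be $\infty$. So all attempts with that label end, and their lengths tend to infinity. If such an attempt makes $h(b)$ moves in all, then $\ell(b)\in\{h(b)-1,h(b)\}$ by Lemma \ref{generic}.

Given $c_0$, let $B$ be the union of the sets $H_b(h(b))$ over the attempts whose labels are at most $c_0$ and are used infinitely often. Then $B$ is computable and $\limsup_b d_b(A\triangle B)\leq2^{-c_0}$. Hence $\gamma(A)=1$.

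Now let $\phi_m$ be total. We claim that some $N_{n,m,j}$-strategy on the true path has true outcome $\infty$. Suppose not, so that none of them is idle. For each $e<n$ such that $\Phi_e^X$ is finite, the set $\{u:|\Phi_e^u|>|\Phi_e^X|\}$ misses some $S_l$ by Lemma \ref{generic}. Choose $j$ with $V_{n,m,j}$ infinite. Choose a nonexceptional $N_{n,m,j}$-strategy $\alpha_l$ with $l$ so large that $S_l$ misses all these sets. Since $\sigma_s\to X$, no attempt of $\alpha_l$ after stage $r_l$ waits forever under clause (1). So $\alpha_l$ ends infinitely many attempts, and its true outcome is $\infty$ after all.

The strategy given by the claim has infinitely many successful attempts with a fixed label $c$. For these, $\ell(b)=M$ by Lemma \ref{generic}, so $d_b(A\triangle\phi_m)\geq2^{-c}$. Thus $A$ is not coarsely computable, and $X$ is not tame. This completes the proof of Theorem \ref{complete}.
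\end{proof}

\begin{corollary}
Each of the following conditions implies the next, and neither implication reverses.
\begin{enumerate}
\item[(i)] $X$ is computable from a $\Delta^0_2$ $1$-generic set.
\item[(ii)] $X$ is tame.
\item[(iii)] $X$ is low and computable from a $1$-generic set.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications are Theorems \ref{old} and \ref{necessary}. By Theorem \ref{complete}, it suffices to show that (i) and (iii) are $\Sigma^0_5$ conditions on an index for $X$ relative to $\emptyset'$.

The statement that $\Phi_g^{\emptyset'}$ is total, is $1$-generic, and computes $X$ via $\Phi_i$ is $\Pi^0_3$. So (i) is $\Sigma^0_4$. Lowness is also $\Sigma^0_4$. The hypothesis of the first assertion of Lemma \ref{envelope} is $\Pi^0_4$, since being an envelope of $X$ is $\Pi^0_2$. It remains to see that this hypothesis holds whenever $X=\Phi^G$ with $G$ $1$-generic. If $X$ does not meet the c.e.\ set $K$, then some $\nu_0\prec G$ has no extension $\nu$ such that $\Phi^\nu$ meets $K$. The initial segments of the strings $\Phi^\nu$ with $\nu\succcurlyeq\nu_0$ form an envelope disjoint from $K$.
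\end{proof}

\section{Densities less than $1$}

A real $r$ is \emph{left-$\Sigma^0_3$} if the set of rationals below it is $\Sigma^0_3$. In \cite[Section 3]{HJMS}, nonextremal sets with a prescribed computable bound are found in each high degree and each nonzero c.e.\ degree. For bounds less than $1$, we extend this to all hyperimmune degrees and all left-$\Sigma^0_3$ reals.

\begin{theorem}\label{below}
Let $\mathbf a$ be a hyperimmune degree and let $r\in(0,1)$ be left-$\Sigma^0_3$. Then $\mathbf a$ contains a nonextremal set $A$ with $\gamma(A)=r$.
\end{theorem}

\begin{proof}
Put $\lambda=1-r$ and fix a rational $w_0$ with $\lambda<w_0\leq\min(2\lambda,1)$. The rationals in $(\lambda,w_0]$ form a $\Sigma^0_3$ set. So we can write this set as $\{w_j:V_j\text{ is infinite}\}$, where $(w_j)$ is a computable sequence of rationals in $(0,w_0]$, the $V_j$ are uniformly c.e., and $V_0=\omega$. Let $f$ be an $\mathbf a$-computable function not dominated by any computable function.

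For $k=\langle e,i\rangle\geq1$, let $t(k)$ be the least stage by which $\phi_e$ has converged below $(k+1)!$. When $t(k)$ is defined, let $w(k)$ be the least among $w_0$ and those $w_j$ with $j\leq e$ such that $V_j$ has at least $k$ elements by stage $t(k)$. Put
\[H_k(w)=\{x\in J_k:\phi_e(x)=0\text{ and }(x\bmod k)<wk\}.\]
Let $A\cap J_k=H_k(w(k))$ if $t(k)\leq f(i)$, and let $A\cap J_k=\emptyset$ otherwise. Then $A$ is $\mathbf a$-computable.

Suppose $\phi_e$ is total, and let $w^*=\min\{w_j:j\leq e\text{ and }V_j\text{ is infinite}\}$. Then $w^*>\lambda$, and $w(k)\geq w^*$ for all large $k=\langle e,i\rangle$. For infinitely many $i$ we have $t(k)\leq f(i)$, and for large such $i$ the set $A$ disagrees with $\phi_e$ on at least a fraction $w^*$ of $J_k$. Hence $D(A,\phi_e)\geq w^*>\lambda$. So $A$ is not coarsely computable at density $r$.

Next fix $j$ with $V_j$ infinite. Define a computable set $B$ as follows. For $k=\langle e,i\rangle$, let $B\cap J_k=H_k(w(k)/2)$ in each of these two cases:
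\begin{enumerate}
\item $e<j$ and $\phi_e$ is total;
\item $e\geq j$ and $t(k)$ is less than the stage at which $V_j$ receives its $k$th element.
\end{enumerate}
Otherwise let $B\cap J_k=\emptyset$.

In cases (1) and (2), whichever value $A\cap J_k$ takes, $(A\triangle B)\cap J_k$ lies in at most $w_0k/2+1\leq\lambda k+1$ residue classes modulo $k$. For all but finitely many of the remaining $k$, either $t(k)$ is undefined or $w(k)\leq w_j$. Then $(A\triangle B)\cap J_k$ lies in at most $w_jk+1$ classes. Therefore $D(A,B)\leq w_j$. Letting $w_j$ approach $\lambda$ gives $\gamma(A)=r$. Finally, coding a member of $\mathbf a$ into $A$ on the powers of $2$ puts $A$ in $\mathbf a$ and changes no distances.
\end{proof}

\begin{corollary}
Let $\mathbf 0<\mathbf a\leq\mathbf 0'$. Then $\mathbf a$ contains a nonextremal set with bound $r$ if and only if either $r$ is a left-$\Sigma^0_3$ real in $(0,1)$, or $r=1$ and $\mathbf a$ is not tame.
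\end{corollary}

\begin{proof}
The degree $\mathbf a$ is hyperimmune by \cite{MM}, so Theorem \ref{below} applies. For $r=1$, use the definition of tameness and code on the powers of $2$ as above. Every set with bound $0$ is extremal.

It remains to check that $\gamma(A)$ is left-$\Sigma^0_3$ when $A$ is $\Delta^0_2$, which is done as for c.e.\ sets in \cite[Section 6]{HJMS}. We have $q<\gamma(A)$ if and only if there are $e$ and a rational $q'>q$ such that $\phi_e$ is total and $\rho_n(A\triangle\phi_e)\leq1-q'$ for all $n$. This is a $\Sigma^0_3$ condition.
\end{proof}

Degrees not below $\mathbf 0'$ are not tame. It follows that every nonzero Turing degree contains a nonextremal set.

\end{document}
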